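\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\OR}{\mathsf{ord}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem*{sclm}{Subclaim}

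\title{Comparison via coarse iteration at the last good stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg and Steel showed that a fine structural mouse $\M$ can be compared with a fully backgrounded $L[\es]$-construction of an iterable coarse premouse $S$, by iterating both $\M$ and $S$. We give a simpler proof of their theorem, including its genericity clause, under the same hypotheses. Only the tree on $S$ is built by recursion. The tree on $\M$ is read off at the end.
\end{abstract}

\section{Introduction}

Suppose that $\M$ is a mouse and that $\DD=\langle N_\alpha\rangle_{\alpha\le\Lambda}$ is a fully backgrounded $L[\es]$-construction of an iterable coarse premouse $S$. Schlutzenberg and Steel \cite{ss} proved that the two can be compared by a fine tree $\Tt$ on $\M$ and a coarse tree $\Uu$ on $S$. Up to taking cores, either $i^\Uu(N_\Lambda)$ is an initial segment of the last model of $\Tt$, or that model occurs in $i^\Uu(\DD)$. Their theorem asks little of the background extenders. It also makes a given set, together with a code for the trees themselves, satisfy the extender algebra axioms. It supplies the comparisons needed in \cite[14.3, 16.1]{derived}.

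The proof in \cite{ss}, the only earlier one we know, builds the two trees together. Each extender is found by a finite descent through both hierarchies, and extenders of $\Tt$ sometimes have to be retracted. A simultaneous induction on twelve groups of statements controls this process, and a further argument cuts both trees back to obtain the right cores.

Here we build only $\Uu$. Call a premouse \emph{good} if it is an initial segment of an iterate of $\M$ and satisfies the genericity requirement. In the current image of $\DD$, find the \emph{last} good model. If the construction next adds an extender, use its background; otherwise stop. The reason for taking the last good model, rather than the first bad one, is as follows. If a later stage projects below a critical point $\kappa$, then the badness of all stages from there on is witnessed by finitely many premice in $V_\kappa$. The iteration map fixes these, so those stages stay bad. This gives the one agreement statement we need (Claim~\ref{clm:agree}). There are no descents or retractions, and $\Uu$ is never cut back.

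Iterating a mouse to the levels of a fixed construction is a familiar method; see Schimmerling and Steel \cite{max}, and Schlutzenberg \cite[\S11.1.1]{scales}, where the trees $\Tt_N$ below also appear. From \cite{ss} we take the definitions in the theorem and the tree order of $\Uu$. Claims~\ref{clm:gen} and~\ref{clm:term} adapt its arguments for the preservation of generators and for termination, including its treatment of partial measures. The extender algebra argument is Woodin's. No result of \cite{ss} is assumed.

\medskip
\emph{Notation \& Definitions:} Premice are as in \cite{outline}, and are built over a real $x$, starting from $\J_1(x)$. In particular they have no extenders of superstrong type. For a premouse $N$, its active extender is $F^N$, and $\es_+^N$ is its extender sequence including $F^N$. Its initial segment of height $\mu$ is $N|\mu$, and $N||\mu$ is the passive version. If $N|\mu$ is active, put $N^{[\mu]}=\Ult(N||\mu,F^{N|\mu})$. If $N$ has no cardinal above $\mu$, then $(\mu^+)^N$ means $\OR^N$. Cores are taken unsquashed. The natural length of $F$ is $\nu(F)$.

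The \emph{initial segment condition} says the following of $F=F^N$. Suppose that $(\crit(F)^+)^N\le\nu<\nu(F)$, and that $F\rest\nu$ has natural length $\nu$ and is not of type Z. (The last two conditions hold if $\nu$ is a cardinal of $N$.) Then the trivial completion of $F\rest\nu$ is on the sequence of $N$, or else $N|\nu$ is active and it is on the sequence of $N^{[\nu]}$. In both cases $F\rest\nu\in N$.

In \cite{ss}, a premouse is called \emph{typical} when its proper segments satisfy condensation and all its initial segments satisfy the submeasure theorems \cite[4.11, 4.12, 4.15]{thesis}. These first order properties pass to every initial segment $N$ of an iterate. We use them in the following form.\footnote{In \cite{thesis}, the premouse $N$ of (T2) has type 1. The initial segment condition reduces (T2) to that case.}
\begin{enumerate}[label=(T\arabic*)]
\item Let $H$ be sound, $H'\pins N$, and let $h\in N$ be an elementary map $H\to H'$ with $\crit(h)=\rho_\om^H$. If $N|\crit(h)$ is passive, then $H\pins H'$.
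\item Let $N$ be active and $\kappa=\crit(F^N)$. Let $Q$ be a type 1 premouse such that $\nu=(\kappa^+)^Q<(\kappa^+)^N$, $Q|\nu=N||\nu$ and $F^Q\rest\nu\sub F^N$. If $N|\nu$ is passive, then $Q\pins N$. If $N|\nu$ is active and $Q||\OR^Q=N^{[\nu]}||\OR^Q$, then $Q\pins N^{[\nu]}$.
\end{enumerate}

Coarse premice and their iteration trees are as in \cite{it}; extenders are short. The strength of $E$, computed in the model from which $E$ is taken, is $\rho(E)$. Thus $\crit(E)<\rho(E)\le i_E(\crit(E))$. A tree $\Tt$ of successor length has main branch $b^\Tt$ and last model $\I^\Tt$. For a tree of limit length, $\delta(\Tt)$ is the supremum of the lengths of its extenders if it is fine, and the lim inf of their strengths if it is coarse.

A coarse tree with extenders $E_\beta$ is \emph{nonoverlapping} if $\pred(\beta+1)$ is always the least $\alpha$ such that $\crit(E_\beta)<\rho(E_\gamma)$ for every $\gamma\in[\alpha,\beta]$. It is \emph{normalizable} if, in addition, each $E_\beta$ belongs to the $\Her_{|V_{\rho(E_\beta)}|+1}$ of its model. A \emph{padded} tree may repeat a model by using the empty extender; nonempty extenders are applied to the last copy of a repeated model. Terms such as ``nonoverlapping'' then refer to the tree with its padding deleted.

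\section{Main result}

We first recall the notions of \cite{ss} that occur in the theorem.

\begin{dfn}[Construction]\label{dfn:con}
Work in a coarse premouse $(V,\delta)$. An \emph{$L[\es,x]$-construction} is a sequence of premice $\langle N_\alpha\rangle_{\alpha\le\Lambda}$ which starts with $\J_1(x)$ and takes lim infs at limits. At a successor, either $N_{\alpha+1}=\J_1(\core_\om(N_\alpha))$, or $N_\alpha$ is passive and $N_{\alpha+1}=(N_\alpha,F)$ is active. In the second case the construction also specifies an extender $E^*=E^*_{\alpha+1}\in V_\delta$ with $F\rest\nu(F)\sub E^*$.

Consider such an active $N=N_{\alpha+1}$, and put $\nu=\nu(F)$ and $U=\Ult(V,E^*)$. Define $F^*_{\alpha+1}=E^*\rest\beta$, for the least $\beta\ge\nu$ with $\rho(E^*\rest\beta)\ge\min(\rho(E^*),\nu)$. This extender is coded by a subset of $V_\nu$, so $\rho(F^*_{\alpha+1})\le\nu$.

The construction is \emph{reasonable} if the following holds at each active stage, where $\lambda$ is the largest limit cardinal of $N$ and $\eta=(\lambda^+)^N$. Let $\kappa<\nu$ be measurable in $U$. Assume that for each $\xi<\eta$, the model $U$ contains an active premouse $N'$ of height $>\xi$, and some $E'$ which it regards as an extender with critical point $\kappa$, such that
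\[
F^{N'}\rest\nu(F^{N'})\sub E',\qquad\text{and}\qquad N'\pins N\ \text{ or }\ N'||\eta=N||\eta.
\]
Then $\kappa<\rho(E^*)$.

The construction is \emph{normal} if at each active stage $E^*\in\Her_{|V_{\rho(E^*)}|+1}$, and $U$ has no measurable cardinal strictly between $\nu$ and $\rho(E^*)$.
\end{dfn}

\begin{rem}\label{rem:univ}
Like \cite{ss}, we presuppose the basic fine structure of the models $N$ of a construction in an iterable coarse premouse; see \cite[\S\S8, 11, 12]{fsit}. We need only that their cores exist, and the following form of universality. If $P=\core_k(N)\ne N$ and $\rho=\rho_k^N$, then
\[
\rho=\rho_k^P<\rho_0^P\qquad\text{and}\qquad P||(\rho^+)^P=N||(\rho^+)^N.
\]
\end{rem}

\begin{dfn}
Let $\Tt$ be a padded normal tree on a premouse, and $\Uu$ a padded coarse tree of the same length. The pair is \emph{neat} if there are ordinals $\delta_\eta$, strictly increasing in the limits $\eta\le\lh(\Tt)$, with the following property: at least one of $\Tt\rest\eta$, $\Uu\rest\eta$ uses nonempty extenders cofinally often, and each one that does has $\delta$-value $\delta_\eta$.

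The \emph{neat code} consists of the following triples, for limits $\eta<\lh(\Tt)$. If $\Tt\rest\eta$ uses nonempty extenders cofinally often, it contains $(0,\delta_\eta,\lh(E^\Tt_\alpha))$ for each $\alpha<_\Tt\eta$ with $E^\Tt_\alpha\neq\emptyset$. If $\Uu\rest\eta$ does so, it contains $(1,\delta_\eta,\alpha)$ for each $\alpha<_\Uu\eta$.
\end{dfn}

\begin{dfn}
Let $Y\sub\OR$ and $Z\sub\OR^3$. A premouse $N$ is \emph{$(Y,Z)$-valid at} a cardinal $\sigma$ of $N$ if the following holds for each $E\in\es_+^N$ such that $\nu(E)=\sigma$ and $\sigma$ is inaccessible in $N|\lh(E)$: we have $Y\sub\sigma$, and $(Y,Z\cap\sigma^3)$ satisfies the extender algebra axioms that $E$ induces in $N|\lh(E)$. It is \emph{$(Y,Z)$-valid} if it is so at all of its cardinals.

Here the algebra has a generator for each member of $\sigma^{<\om}$. An axiom has the form
\[
\bigvee_{\xi<\crit(E)}\varphi_\xi\ \longleftrightarrow\ \bigvee_{\xi<\mu}i_E(\vec\varphi)_\xi,
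\]
where $\vec\varphi\in N|\lh(E)$, $\crit(E)\le\mu\le\sigma$, and all the disjuncts lie in $N|\sigma$.
\end{dfn}

\begin{thm}[Main Theorem; Schlutzenberg--Steel]\label{thm:main}
Let $\Omega=\upsilon^+$, let $A$ be a bounded subset of $\Omega$, and let $m,n\le\om$. Let $S\in\Her_\Omega$ be a coarse premouse with an $(\Omega+1)$-strategy $\Sigma_S$. Let $x\in\mathbb{R}\cap S$ and $\Lambda\le\delta^S$, and let $\DD=\langle N_\alpha\rangle_{\alpha\le\Lambda}\in S$ be a reasonable $L[\es,x]$-construction of $S$. Let $\M\in\Her_\Omega$ be a typical $m$-sound $x$-premouse with an $(m,\Omega+1)$-strategy $\Sigma_\M$ for normal trees.

Then there is a neat pair $(\Tt,\Uu)$ of successor length $<\Omega$, where $\Tt$ is $m$-maximal on $\M$ via $\Sigma_\M$ and $\Uu$ is on $S$ via $\Sigma_S$, with the following properties. Write $i^\Uu(\DD)=\langle N'_\alpha\rangle_{\alpha\le\Lambda'}$.
\begin{enumerate}[label=(\alph*)]
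\item Either $\core_n(N'_{\Lambda'})\ins\I^\Tt$, or $b^\Tt$ drops in neither model nor degree and $\I^\Tt=\core_m(N'_\alpha)$ for some $\alpha\le\Lambda'$.
\item Let $B$ be the neat code. Then $P|((\rho_k^P)^+)^P$ is $(A,B)$-valid in each of these cases:
\begin{enumerate}[label=(\roman*)]
\item $k=n$, $P=\core_n(N'_{\Lambda'})$, and either $P\pins\I^\Tt$, or $P=\I^\Tt$ and $b^\Tt$ drops in model;
\item $k=m$ and $P=\I^\Tt=\core_m(N'_\alpha)$ for some $\alpha<\Lambda'$;
\item $k=\min(m,n)$, $P=\I^\Tt=\core_k(N'_{\Lambda'})$, and $b^\Tt$ does not drop in model.
\end{enumerate}
\item Whichever one of the following was chosen in advance holds:
\begin{enumerate}[label=(\roman*)]
\item each nonempty $E^\Uu_\alpha$ is the extender $F^*_{\gamma+1}$ of an active stage of $i^\Uu_{0,\alpha}(\DD)$, and $\Uu$ is nonoverlapping;
\item each nonempty $E^\Uu_\alpha$ is the extender $E^*_{\gamma+1}$ of an active stage of $i^\Uu_{0,\alpha}(\DD)$, and $\Uu$ is normalizable if $\DD$ is normal in $S$.
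\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Claims \ref{clm:con}--\ref{clm:good} collect elementary facts about constructions, fine trees, coarse trees and validity. We then define the comparison and show that it stops.

Write $P\preceq N$ if $P=N||\OR^P$ and every cardinal of $P$ is a cardinal of $N$. Write $P\prec N$ if also $P\ne N$. The relation $\preceq$ is transitive.

\begin{clm}\label{clm:con}
Let $\langle N_\gamma\rangle$ be the image of $\DD$ in an iterate $R$ of $S$, and let $\xi$ be one of its stages.
\begin{enumerate}[label=(\arabic*)]
\item If $\xi$ is a limit, then $N_\xi$ is the union of a $\prec$-chain of premice $P$, each of which satisfies $P\preceq N_\gamma$ for all large enough $\gamma<\xi$.
\item If $P\preceq N_\xi$, there is $\eta\le\xi$ such that $P=N_\eta$ and $P\preceq N_\gamma$ for all $\gamma\in[\eta,\xi]$.
\item Let $\kappa<\OR(N_\xi)$ be inaccessible in $R$. There is a finite set $X\sub\{N_\gamma:\gamma>\xi\}\cap V_\kappa^R$ such that for each $\gamma>\xi$, either $N_\xi|\kappa\preceq N_\gamma$, or $P\preceq N_\gamma$ for some $P\in X$.
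\end{enumerate}
\end{clm}

\begin{proof}
If $N_{\zeta+1}$ is passive, let $r_\zeta=\rho_\om(N_\zeta)$; this is the largest cardinal of $N_{\zeta+1}$. Otherwise let $r_\zeta=\infty$. By \ref{rem:univ},
\begin{equation}\label{eq:step}
P\prec N_{\zeta+1}\iff P\preceq N_\zeta\text{ and $P$ has no cardinal above $r_\zeta$.}
\end{equation}
We prove part (1) by induction on $\xi$, together with the following, for $\zeta<\xi$:
\begin{equation}\label{eq:keep}
\text{if $P\preceq N_\zeta$ and $P$ has no cardinal above $\min_{\zeta\le\gamma<\xi}r_\gamma$, then $P\prec N_\xi$.}
\end{equation}
The successor step is \eqref{eq:step}. Let $\xi$ be a limit. Cofinally many $\zeta<\xi$ satisfy $r_\zeta=\min_{\zeta\le\gamma<\xi}r_\gamma<\infty$. For these, induction gives $N_{\zeta+1}\prec N_\gamma$ whenever $\zeta+1<\gamma<\xi$. So these $N_{\zeta+1}$ form a $\prec$-chain, whose union is the lim inf $N_\xi$. Both statements follow.

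For (2), take the least $\eta$ such that $P\preceq N_\gamma$ for all $\gamma\in[\eta,\xi]$. If $P\prec N_\eta$, then $\eta>0$, and \eqref{eq:step} or part (1) contradicts minimality.

For (3), call $\zeta\ge\xi$ a \emph{record} if $r_\zeta<\kappa$ and $r_\zeta<r_\gamma$ for all $\gamma\in[\xi,\zeta)$. There are finitely many records. Let $X$ consist of the models $N_{\zeta+1}$ for records $\zeta$; such a model has size $|r_\zeta|<\kappa$ in $R$. Now apply \eqref{eq:keep}. If there is no record below $\gamma$, it gives $N_\xi|\kappa\preceq N_\gamma$. If $\zeta$ is the last record below $\gamma$, it gives $N_{\zeta+1}\preceq N_\gamma$.
\end{proof}

Call $N$ \emph{reachable} if $N\ins\I^\Tt$ for some unpadded $m$-maximal tree $\Tt$ via $\Sigma_\M$ of successor length $<\Omega$. Cut such a tree off before its first extender of length $>\OR^N$, if there is one, and call the result $\Tt_N$. It still witnesses reachability, and each of its extenders is the least disagreement of the current model with $N$. So $\Tt_N$ is unique, and its extenders of length $<\mu$ depend only on $N||\mu$. Call $N$ \emph{exact} if it is reachable, $N=\I^{\Tt_N}$, and $b^{\Tt_N}$ does not drop in model.

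\begin{clm}\label{clm:reach}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $N$ is reachable, so are $N|\mu$ and $N||\mu$. If also $N|\mu$ is active, so is $N^{[\mu]}|(\mu^+)^{N^{[\mu]}}$.
\item The union of a $\prec$-chain of reachable premice is reachable, if its height is $<\Omega$.
\item If $N$ is reachable but not exact, then the same holds of every $\core_k(N)$, and $\J_1(\core_\om(N))$ is reachable. If $N$ is exact, so is $\core_k(N)$ for each $k\le m$, and the branch leading to $\core_m(N)$ does not drop in degree.
\end{enumerate}
\end{clm}

\begin{proof}
(1) If $N|\mu$ is active, extend $\Tt_{N|\mu}$ by using $F^{N|\mu}$. The new last model agrees with $N^{[\mu]}$ below the image of the critical point, which is a limit cardinal above $\mu$. The rest is immediate.

(2) Let $N$ be the union. The trees $\Tt_{N|\mu}$, for $\mu<\OR^N$, extend one another. Take their union, adding the branch given by $\Sigma_\M$ if its length is a limit. Its last model $M'$ has $M'||\OR^N=N$, so (1) applies.

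(3) If $N\pins\I^{\Tt_N}$, then $N$ is sound and there is nothing to prove. Otherwise we use the usual description of cores along a branch \cite[\S3]{outline}: if the last drop leading to a model has degree $d$, then that model is $d$-sound, and its $(d+1)$st core is the premouse to which the branch dropped.

If $b^{\Tt_N}$ does not drop in model, it follows that for $k\le m$, $\core_k(N)$ is the last model of degree $\ge k$ on the branch. If it does drop in model, let $M^*$ be the proper segment to which it last drops. Then $\core_\om(N)=M^*$, and each $\core_k(N)$ is either $M^*$ or a later model on the branch.
\end{proof}

\begin{dfn}\label{dfn:weighted}
Let $\Uu$ be an unpadded tree on $S$ via $\Sigma_S$, of successor length, with models $R_\alpha$, maps $j_{\alpha\beta}$, extenders $E_\alpha$ and critical points $\kappa_\alpha$. It is \emph{weighted} by a nondecreasing sequence of ordinals $\lambda_\alpha$ if $\kappa_\alpha\le\lambda_\alpha<i_{E_\alpha}(\kappa_\alpha)$ for all $\alpha$, and $\pred(\beta+1)$ is always the least $\alpha$ such that
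\begin{equation}\label{eq:pred}
\kappa_\beta<\rho(E_\gamma)\ \text{ and }\ \kappa_\beta\le\lambda_\gamma\qquad\text{for all }\gamma\in[\alpha,\beta].
\end{equation}
\end{dfn}

Put $U_\beta=\Ult(R_\beta,E_\beta)$. Recall the agreement between models of a coarse tree \cite{it}. The first inequality in \eqref{eq:pred} implies that $R_\alpha$ and $R_\beta$ have the same $V_{\kappa_\beta+1}$, so the rule is legitimate. For $\alpha=\pred(\beta+1)$, the maps $j_{\alpha,\beta+1}$ and $i_{E_\beta}$ agree on this set, and $R_{\beta+1}$ and $U_\beta$ agree below rank $i_{E_\beta}(\kappa_\beta)$.

\begin{clm}\label{clm:coarse}
Let $\Uu$ be weighted.
\begin{enumerate}[label=(\arabic*)]
\item If $\alpha<_\Uu\beta$ and $\gamma\in[\alpha,\beta)$, then $\crit(j_{\alpha\beta})<\rho(E_\gamma)$ and $\crit(j_{\alpha\beta})\le\lambda_\gamma$. Critical points strictly increase along branches.
\item If $\eta<\lh(\Uu)$ is a limit, then
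\[
\delta(\Uu\rest\eta)=\sup_{\alpha<_\Uu\eta}\crit(j_{\alpha\eta})=\sup_{\gamma<\eta}\lambda_\gamma,
\]
and the last supremum is not attained.
\item If $\alpha<\beta$ and $\mu<i_{E_\gamma}(\kappa_\gamma)$ for all $\gamma\in[\alpha,\beta)$, then $V_{\mu+\om}^{R_\beta}\sub U_\alpha$.
\end{enumerate}
\end{clm}

\begin{proof}
In (1), $\gamma$ lies in $[\pred(\zeta+1),\zeta]$ for some $\zeta+1\in(\alpha,\beta]_\Uu$, so \eqref{eq:pred} gives the inequalities. By these inequalities and the minimality of predecessors, any extender applied to $R_\beta$ has critical point above $\crit(j_{\alpha\beta})$.

Next, let $\eta$ be a limit, and suppose that $\mu<i_{E_\gamma}(\kappa_\gamma)$ for all large $\gamma<\eta$. Then $\mu<\crit(j_{\alpha\eta})$ for all large $\alpha<_\Uu\eta$. For otherwise infinitely many extenders on the branch would move $\mu$, and $j_{\alpha\eta}(\mu)$ would decrease infinitely often as $\alpha$ increased.

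This observation applies to every $\mu<\delta(\Uu\rest\eta)$ and to every $\mu=\lambda_\gamma$ with $\gamma<\eta$. Together with (1), it gives (2). It also gives the limit step in a proof of (3) by induction on $\beta$. The successor step holds because $V_{\mu+\om}^{R_{\gamma+1}}=V_{\mu+\om}^{U_\gamma}\sub R_\gamma$.
\end{proof}

Let $\Uu$ be weighted, and let $\Tt$ be any unpadded $m$-maximal tree via $\Sigma_\M$ of successor length. We \emph{merge} them as follows. Let the weight of an extender of $\Tt$ be its length. List the extenders of both trees in order of weight, breaking ties by putting that of $\Tt$ first and those of $\Uu$ in their given order. Pad each tree at the positions occupied by the other.

By Claim \ref{clm:coarse}(2), each weight occurs only finitely often, and the merged pair is neat, with $\delta_\eta$ the supremum of the first $\eta$ weights. Let $B(\Tt,\Uu)$ be its neat code. The triples contributed by $\eta$ are determined by the first $\eta$ entries of the list and the strategies. Hence
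\begin{equation}\label{eq:local}
\text{$B(\Tt,\Uu)\cap\sigma^3$ depends only on the parts of $\Tt$ and $\Uu$ of weight $<\sigma$.}
\end{equation}

\begin{dfn}
A premouse $N$ is \emph{good} for a weighted tree $\Uu$ if it is reachable and $(A,B(\Tt_N,\Uu))$-valid.
\end{dfn}

\begin{clm}\label{clm:good}
Fix a weighted tree $\Uu$.
\begin{enumerate}[label=(\arabic*)]
\item If $P\preceq N$ and $N$ is good, then $P$ is good. The union of a $\prec$-chain of good premice is good, if its height is $<\Omega$.
\item Let $N$ be a good model of an image of $\DD$. If $P=\core_k(N)$ is reachable, then $P$ is $(A,B(\Tt_P,\Uu))$-valid at all its cardinals $\sigma\le\rho_k^P$. If $N$ is not exact, then $\J_1(\core_\om(N))$ is good.
\end{enumerate}
\end{clm}

\begin{proof}
By \eqref{eq:local}, the set $B(\Tt_N,\Uu)\cap\sigma^3$ depends on $N$ only through $N||\sigma$. So (1) follows from Claim~\ref{clm:reach}.

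In (2) we may assume $P\ne N$. An extender $E\in\es_+^P$ relevant to validity at $\sigma$ has type 3 and natural length $\sigma$. Since $\sigma<\rho_0^P$ by \ref{rem:univ}, it is not $F^P$, so $\lh(E)<(\sigma^+)^P$. By \ref{rem:univ} again, $P|\lh(E)\pins N$ and $\sigma$ is a cardinal of $N$. So the requirement for $E$ holds. The last assertion follows from this and Claim \ref{clm:reach}(3), as $\J_1(\core_\om(N))$ has no cardinal above $\rho_\om^N$.
\end{proof}

We now define the comparison. At stage $\beta<\Omega$ we have a weighted tree $\Uu\rest(\beta+1)$, whose models have size $\le\upsilon$. Say \emph{$\beta$-good} for ``good for $\Uu\rest(\beta+1)$'', and write $j_{0\beta}(\DD)=\langle N^\beta_\xi\rangle_{\xi\le\Lambda^\beta}$. The model $N_0^\beta$ is $\beta$-good. By Claims \ref{clm:con}(1) and \ref{clm:good}(1), the set of $\beta$-good stages is closed. So we can put
\[
\xi_\beta=\text{the largest $\xi\le\Lambda^\beta$ such that $N^\beta_\xi$ is $\beta$-good},\qquad G_\beta=N^\beta_{\xi_\beta}.
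\]
We stop if $\xi_\beta=\Lambda^\beta$ or $N^\beta_{\xi_\beta+1}$ is passive.

Otherwise write $Q_\beta=N^\beta_{\xi_\beta+1}=(G_\beta,F_\beta)$ and $\nu_\beta=\nu(F_\beta)$. Let $E_\beta$ be the extender $F^*_{\xi_\beta+1}$ or $E^*_{\xi_\beta+1}$ of $j_{0\beta}(\DD)$, according as we want (c)(i) or (c)(ii). Its weight $\lambda_\beta$ is the largest limit cardinal of $G_\beta$. Predecessors are chosen by \eqref{eq:pred}, and branches at limits by $\Sigma_S$.

We must check that the extended tree is weighted. Since $F_\beta\rest\nu_\beta\sub E_\beta$, there is an elementary factor map
\[
k_\beta:i_{F_\beta}(G_\beta|\kappa_\beta)\to i_{E_\beta}(G_\beta|\kappa_\beta)
\]
which is the identity on $\nu_\beta$. By coherence, $G_\beta\prec i_{F_\beta}(G_\beta|\kappa_\beta)$. In particular $\kappa_\beta\le\lambda_\beta\le\nu_\beta<i_{E_\beta}(\kappa_\beta)$. That the weights do not decrease will follow from the next claim, which is proved along with the recursion. Put
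\[
K_\beta=G_\beta||(\lambda_\beta^+)^{G_\beta}.
\]

We need two observations. First, by \eqref{eq:local},
\begin{equation}\label{eq:stable}
\text{if $\alpha<\beta$ and $N$ has no cardinal above $\lambda_\alpha$, then $N$ is $\alpha$-good iff it is $\beta$-good.}
\end{equation}
Second, for any premouse $K'$,
\begin{equation}\label{eq:cond}
\text{if $h:K_\alpha\to K'$ is elementary and is the identity on $\lambda_\alpha$, then $K_\alpha\preceq K'$.}
\end{equation}
To see this, note that $\lambda_\alpha$ is a limit cardinal of $K'$, so $K'|\lambda_\alpha$ is passive. Cofinally many passive $H\pins K_\alpha$ have $\rho_\om^H=\lambda_\alpha$. For these, $h\rest H\in K'$, because it is the uncollapse of the hull of $\lambda_\alpha$ and a finite set in $h(H)$. If $h(\lambda_\alpha)=\lambda_\alpha$, then $H=h(H)$. Otherwise $H\pins h(H)$ by (T1), which holds in the reachable premouse $K_\alpha$ and hence in $K'$.

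\begin{clm}\label{clm:agree}
If $\gamma<\beta$, then $K_\gamma\preceq G_\beta$. Hence, unless we stop at $\beta$, we have $\lambda_\gamma\le\lambda_\beta$ and $K_\gamma\preceq K_\beta$.
\end{clm}

\begin{proof}
We argue by induction on $\beta$. The choice of the last good stage enters through the following fact.

\begin{sclm}
Let $\alpha<_\Uu\beta$, $j=j_{\alpha\beta}$ and $\kappa=\crit(j)$. If $P\preceq j(G_\alpha|\kappa)$ and $P$ is $\beta$-good, then $P\preceq G_\beta$.
\end{sclm}

\begin{proof}
Note that $\kappa\le\lambda_\alpha$ and $P\preceq N^\beta_{j(\xi_\alpha)}$. By Claim \ref{clm:con}(2), there is $\eta\le j(\xi_\alpha)$ such that $P=N^\beta_\eta$ and $P\preceq N^\beta_\zeta$ for all $\zeta\in[\eta,j(\xi_\alpha)]$. Since $P$ is $\beta$-good, $\eta\le\xi_\beta$. So we are done if $\xi_\beta\le j(\xi_\alpha)$.

Suppose $\xi_\beta>j(\xi_\alpha)$. Let $X$ be given by Claim \ref{clm:con}(3) for $\xi_\alpha$ and $\kappa$ in $R_\alpha$. No member of $X$ is $\alpha$-good, by the maximality of $\xi_\alpha$. By \eqref{eq:stable} none is $\beta$-good, so none is $\preceq G_\beta$. But $j(X)=X$. The elementarity of $j$ therefore gives $j(G_\alpha|\kappa)\preceq G_\beta$.
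\end{proof}

For every $\gamma<\beta$, the premouse $K_\gamma$ is $\gamma$-good, and so $\beta$-good by \eqref{eq:stable}.

Suppose $\beta$ is a successor. By induction it suffices to consider $\gamma=\beta-1$. Let $\alpha=\pred(\beta)$ and $\kappa=\kappa_\gamma$. Since $\kappa\le\lambda_\alpha$, induction gives $G_\alpha|\kappa=G_\gamma|\kappa$. By \eqref{eq:cond},
\[
K_\gamma\preceq k_\gamma(K_\gamma)\preceq i_{E_\gamma}(G_\gamma|\kappa)=j_{\alpha\beta}(G_\alpha|\kappa),
\]
and the subclaim applies.

Suppose $\beta$ is a limit and $\gamma<\beta$. By Claim \ref{clm:coarse}(2), there is $\alpha<_\Uu\beta$ above $\gamma$ with $\kappa=\crit(j_{\alpha\beta})>\lambda_\gamma$. By induction $K_\gamma\preceq G_\alpha|\kappa\preceq j_{\alpha\beta}(G_\alpha|\kappa)$, and the subclaim applies again.
\end{proof}

So the comparison is well defined. The next claim contains our only use of reasonableness.

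\begin{clm}\label{clm:gen}
If $\pred(\beta+1)=\alpha+1$, then $\nu_\alpha\le\kappa_\beta$. Moreover, $\Uu$ satisfies \ref{thm:main}(c).
\end{clm}

\begin{proof}
Suppose $\kappa=\kappa_\beta<\nu_\alpha$. The models $U_\alpha$, $R_{\alpha+1}$ and $R_\beta$ have the same $V_{\kappa+1}$, so $\kappa$ is inaccessible in $U_\alpha$. As $k_\alpha(\kappa)=\kappa$, it is a limit cardinal of $G_\alpha$, so $\kappa\le\lambda_\alpha$. We will show that $\kappa<\rho(E_\alpha)$. Then \eqref{eq:pred} gives $\pred(\beta+1)\le\alpha$, a contradiction.

Let $\mu=(\lambda_\alpha^+)^{Q_\beta}$. If $\nu_\beta\le\mu$, let $N'=Q_\beta$. Otherwise use the initial segment condition to get $N'\pins Q_\beta$ whose active extender is the trivial completion of $F_\beta\rest\mu$. In both cases $K_\alpha\preceq N'$, by Claim \ref{clm:agree}. Let $E'=E_\beta\rest\nu(F^{N'})$, so that $F^{N'}\rest\nu(F^{N'})\sub E'$.

In $R_\beta$, the pair $(N',E')$ has hereditary size at most $2^{\lambda_\alpha}$. So it belongs to $U_\alpha$, by Claim \ref{clm:coarse}(3). Also $E'$ is an extender there, since $U_\alpha$ and $R_\beta$ have the same $V_{\kappa+1}$.

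Let $E^*$ be the full background $E^*_{\xi_\alpha+1}$ of $F_\alpha$, and let $h:U_\alpha\to\Ult(R_\alpha,E^*)$ be the factor map, which is trivial for (c)(ii). It is the identity on $\nu_\alpha$. So $\crit(h(E'))=\kappa$, and $K_\alpha\preceq h(K_\alpha)\preceq h(N')$ by \eqref{eq:cond}. Thus the single pair $(h(N'),h(E'))$ witnesses the hypothesis of reasonableness for $Q_\alpha$ and $\kappa$, for all $\xi$. Hence $\kappa<\min(\rho(E^*),\nu_\alpha)\le\rho(E_\alpha)$, as desired.

For (c), only the assertions that $\Uu$ is nonoverlapping need proof. We show that in the relevant cases the second inequality in \eqref{eq:pred} follows from the first. Let $\alpha<\beta$ be arbitrary, with $\kappa=\kappa_\beta<\rho(E_\gamma)$ for all $\gamma\in[\alpha,\beta]$. Then $\kappa$ is inaccessible in $R_\alpha$, so to get $\kappa\le\lambda_\alpha$ it suffices to see that $\kappa\le\nu_\alpha$. For (c)(i) this holds because $\rho(E_\alpha)\le\nu_\alpha$. For (c)(ii), Claim \ref{clm:coarse}(3) with $\mu=\kappa$ shows that $\kappa$ is measurable in $U_\alpha$. So $\kappa\le\nu_\alpha$ if $\DD$ is normal.
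\end{proof}

\begin{clm}\label{clm:term}
The comparison stops at a stage below $\Omega$.
\end{clm}

\begin{proof}
If not, we obtain a weighted tree $\Uu$ of length $\Omega+1$. By Claims \ref{clm:coarse}(2) and \ref{clm:agree}, $W=\bigcup_{\alpha<\Omega}K_\alpha$ is a premouse of height $\Omega$ whose proper segments are reachable. The union of the trees $\Tt_{W|\mu}$ has length $\Omega$, since shorter trees have models of size $\le\upsilon$. Add the branch given by $\Sigma_\M$ to get $\Tt$, and let $B=B(\Tt,\Uu)$.

Let $\theta$ be large and let $\pi:H\to V_\theta$ be elementary, with $H$ transitive of size $\upsilon$, with $\upsilon<\kappa=\crit(\pi)$ and $\pi(\kappa)=\Omega$, and with $\Tt,\Uu,W,A,B$ in its range. Then $A\sub\kappa$ and $\pi(W|\kappa)=W$. As in the usual comparison lemma \cite[\S3]{outline}, $\kappa$ lies on both main branches, $b^\Tt$ does not drop after $\kappa$, and both $i^\Tt_{\kappa,\Omega}$ and $j_{\kappa\Omega}$ are restrictions of $\pi$ with critical point $\kappa$.

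Let $E$ and $E_\beta$ be the first extenders used after $\kappa$ along $b^\Tt$ and $b^\Uu$ respectively. Let $N$ be the reachable premouse whose active extender is $E$. Then $N||\lh(E)=W|\lh(E)$, and $\lh(E)$ is a cardinal of $W$. Write $Q,F,\nu$ for $Q_\beta,F_\beta,\nu_\beta$. Since $\kappa\le\lambda_\beta$, we have $Q|(\kappa^+)^Q\preceq W$.

By Claims \ref{clm:coarse}(1) and \ref{clm:gen}, $\crit(j_{\beta+1,\Omega})\ge\nu$. So $F\rest\nu$ is derived from $\pi$, as is $E\rest\nu(E)$. Also the elementary map
\[
k=j_{\beta+1,\Omega}\circ k_\beta:\ i_F(Q|\kappa)\to W
\]
is the identity on $\nu$. We show that $Q$ is $\beta$-good, contradicting the maximality of $\xi_\beta$.

\begin{sclm}
$Q$ is reachable.
\end{sclm}

\begin{proof}
Suppose first that $\nu(E)<\nu$. Then $k((\kappa^+)^Q)=(\kappa^+)^W<\nu$, so $(\kappa^+)^Q=(\kappa^+)^W$ and $E\rest\nu(E)=F\rest\nu(E)$. By the initial segment condition, this extender is coded by a set $e\sub\nu(E)$ in $Q$. Then $e=k(e)\cap\nu(E)\in W$, which collapses $\lh(E)$ in $W$. This is impossible. So $\nu\le\nu(E)$, and $F\rest\nu\sub E$.

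By Claim \ref{clm:reach}(1), it now suffices to show that $Q\ins N$ or $Q\pins N^{[\nu]}$. If $(\kappa^+)^Q=(\kappa^+)^N$, then either $Q=N$ or this follows from the initial segment condition for $N$.

Otherwise $k$ moves $(\kappa^+)^Q$. So $Q$ has type 1 and $\nu=(\kappa^+)^Q<(\kappa^+)^N$, and we use (T2). We must check its extra hypothesis when $N|\nu$ is active. Since $G_\beta|\nu=N||\nu$, the tree $\Tt_{G_\beta}$ then begins with $\Tt_{N|\nu}$ followed by $F^{N|\nu}$. It uses no extender with length in $(\nu,\OR^Q)$, since that length would be a cardinal of $Q$. Hence $Q||\OR^Q=G_\beta=N^{[\nu]}||\OR^Q$, as required.
\end{proof}

It remains to check validity. Since $G_\beta$ is $\beta$-good, only the requirement for $F$ itself is in question, and we may assume that $\nu$ is inaccessible in $Q$. Then $\nu=\lambda_\beta$ and $Q|\nu=W|\nu$. By \eqref{eq:local}, $B(\Tt_Q,\Uu\rest(\beta+1))\cap\nu^3=B\cap\nu^3$. Also $A\sub\kappa<\nu$.

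Consider an axiom induced by $F$ from $\vec\varphi=\langle\varphi_\xi\rangle_{\xi<\kappa}$, and suppose that $(A,B)$ satisfies a disjunct $i_F(\vec\varphi)_\xi\in Q|\nu$, where $\xi<\nu$. The map $k$ fixes this formula, so it equals $\pi(\vec\varphi)_\xi$. The least $\xi'$ such that $(A,B)\models\pi(\vec\varphi)_{\xi'}$ is in the range of $\pi$, so $\xi'<\kappa$. Then $\pi(\vec\varphi)_{\xi'}=\varphi_{\xi'}$, and the axiom holds. Thus $Q$ is $\beta$-good.
\end{proof}

Let $\beta$ be the stage at which we stop, and $\Uu$ the resulting tree. Write $i^\Uu(\DD)=\langle N'_\alpha\rangle_{\alpha\le\Lambda'}$ and $G=G_\beta$. If $\xi_\beta<\Lambda'$, then the next model $\J_1(\core_\om(G))$ is not good, so $G$ is exact by Claim \ref{clm:good}(2). We therefore have three cases:
\begin{enumerate}[label=(\roman*)]
\item $\xi_\beta=\Lambda'$ and $G$ is not exact; let $k=n$.
\item $\xi_\beta<\Lambda'$ and $G$ is exact; let $k=m$.
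\item $\xi_\beta=\Lambda'$ and $G$ is exact; let $k=\min(m,n)$.
\end{enumerate}
By Claim \ref{clm:reach}(3), $P=\core_k(G)$ is reachable. Our final pair is the merge of $\Tt_P$ with $\Uu$. It is neat, and satisfies (c) by Claim \ref{clm:gen}. Claim \ref{clm:reach}(3) gives (a), and shows that we are in the case of (b) with the same number. Claim \ref{clm:good}(2) gives the validity required in that case.

To finish, we check that no second case of (b) can apply.

\begin{clm}
No core of $N'_{\Lambda'}$ is a proper segment of a core of any $N'_\alpha$, or equals a core of $N'_\alpha$ with $\alpha<\Lambda'$. Hence the three cases of (b) are mutually exclusive.
\end{clm}

\begin{proof}
Extend the construction by $N^+=\J_1(\core_\om(N'_{\Lambda'}))$. For each $\gamma\le\Lambda'$, this model contains a subset of $\rho_\om(N'_\gamma)$ missing from $N'_\gamma$. Indeed, choose $\zeta\in[\gamma,\Lambda']$ with $r_\zeta$ least. By \eqref{eq:keep}, the subsets of $r_\zeta$ in $N'_\gamma$ all lie in $N'_\zeta$, and $N'_{\zeta+1}\preceq N^+$. But $N'_{\zeta+1}$ contains a subset of $r_\zeta$ missing from $N'_\zeta$.

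In the first situation of the claim, $N^+$ would be an initial segment of a core of $N'_\alpha$, contradicting this fact for $\gamma=\alpha$. In the second we would have $N^+=\J_1(\core_\om(N'_\alpha))$, contradicting it for $\gamma=\alpha+1$.
\end{proof}

The theorem follows.
\end{proof}

\end{document}
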